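\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[part]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\defn}[1]{\textsl{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tree}{\mathbb{T}}
\makeatletter\@addtoreset{section}{part}\makeatother
\renewcommand{\thesection}{\arabic{part}.\arabic{section}}
\title{Flip graphs of multitriangulations of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
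We study the $k$-triangulations of a marked surface, that is, the finite collections of arcs whose lifts to the universal cover form a maximal set with no $k+1$ pairwise crossing members.
We show that every relevant arc has a unique flip.
We then prove that the flip graph is connected, for any~$k$, any genus and any number of boundary components, provided that one boundary component carries at least $2k$ marked points.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Flips in polygons and in surfaces}

A $k$-triangulation of a convex polygon is a maximal set of chords in which no $k+1$ cross pairwise.
These sets first appeared in the work of V.~Capoyleas and J.~Pach~\cite{CP}.
T.~Nakamigawa~\cite{Nak} and A.~Dress, J.~Koolen and V.~Moulton~\cite{DKM} showed that their flip graph is regular and connected.
V.~Pilaud and F.~Santos~\cite{PS} then described flips in terms of star polygons with $2k+1$ vertices, which replace the triangles of the case $k=1$.

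Triangulations of polygons have a second classical generalization, to surfaces with marked points.
Here too the flip graph is connected, as shown by J.~Harer~\cite{Har}, L.~Mosher~\cite{Mos} and A.~Hatcher~\cite{Hat}.
This fact is basic in the study of mapping class groups and of cluster algebras from surfaces.

The two generalizations were combined by M.~Lepoutre and V.~Pilaud, who defined the $k$-triangulations of a surface as the periodic $k$-triangulations of its universal cover~\cite{Lep}.
As far as we know, it has remained open whether their flip graph is connected, for every $k \ge 2$ and every marked surface other than the disk.

\subsection*{Regularity and connectedness}

Even the existence of flips requires an argument, since an arc may have the same star on both of its sides.
Our first statement is Theorem~\ref{thm:flip}.

\begin{theorem*}
In a $k$-triangulation of a marked surface, every relevant arc has a unique flip.
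\end{theorem*}

Our main result is Theorem~\ref{thm:main}.

\begin{theorem*}
If some boundary component of a marked surface carries at least $2k$ marked points, then the flip graph of its $k$-triangulations is connected.
\end{theorem*}

The other boundary components only need one marked point each.
The hypothesis is comparable to the usual assumption that a polygon has at least $2k+1$ vertices, but we do not know whether it is necessary (Question~\ref{qu:few}).

\subsection*{Combing with two slits}

For $k=1$, one can bring any simple arc into a triangulation by repeatedly flipping the first arc that crosses it.
For larger~$k$, the arcs crossing a given arc also cross each other and themselves, and a flip need not produce an arc at the base point.
We therefore replace the base point by a window of $k$ consecutive marked points, and we order the crossings lexicographically.
Flipping the first crossing then creates an arc incident to the window.
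This makes progress unless the first crossing starts in another lift of the same window.
We pass through this situation by alternating between two adjacent windows, which is why $2k$ marked points are needed.

\subsection*{Organization}

Part~\ref{part:flips} deals with stars and flips.
Part~\ref{part:combing} contains the combing procedure, which transforms any $k$-triangulation into one containing a barrier, a bundle of $k$ arcs along a simple non-separating arc.
In Part~\ref{part:connected}, we cut the surface along barriers and conclude by induction.

\subsection*{Connections to earlier work}

\begin{enumerate}[(i)]
\item Besides the definition, the thesis~\cite{Lep} studies stars in infinite polygons, and the idea of flipping the lifts of an arc one after the other comes from there. We claim no novelty for the star decomposition of Proposition~\ref{prop:stars}. We prove it because we need the local form stated there.
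\item S.~Solotko, K.~Tung, M.~Yang and Y.~Zhang~\cite{STYZ} use a variant of the definition, and prove that the flip graph is regular for $k=2$ on the half-cylinder. This surface has an unmarked boundary component, so it is not among ours.
\item For $k=1$, combing along an arc is due to L.~Mosher~\cite{Mos}, and A.~Hatcher's surgery~\cite{Hat} is closely related. Our proof uses the connectedness theorems for $k=1$ and for polygons.
\end{enumerate}

\subsection*{Conventions}

We fix $k \ge 1$.
A \defn{marked surface}~$\Sigma$ is a compact connected oriented surface with non-empty boundary and finitely many marked points, all on the boundary and at least one on each boundary component.
Its fundamental group~$\Gamma$ is free and acts freely on the set~$V$ of marked points of the universal cover.
Adding its ends to the cover gives a closed disk, whose boundary circle orders~$V$ cyclically.
We write $(u,v)$ for the open cyclic interval from~$u$ to~$v$, and $v+1$ for the marked point following~$v$.
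If $\Sigma$ is not a disk, the boundary components of the cover are called \defn{boundary lines}.
Each $\gamma \ne 1$ has two fixed points on the circle.
They lie on no boundary line, and $\gamma$ acts as a translation on each of the two intervals between them, towards the same fixed point.

\part{Stars and flips}
\label{part:flips}

We first recall the properties of stars that we need (\ref{sec:stars}) and transfer the star decomposition from polygons to surfaces (\ref{sec:surfaces}).
We then construct flips (\ref{sec:flips}).

\section{Recollections on stars}
\label{sec:stars}

Consider any cyclically ordered set of points.
A \defn{chord} $uv$ is a pair of distinct points, and its \defn{sides} are $(u,v)$ and $(v,u)$.
Two chords \defn{cross} if one has an end on each side of the other.
An \defn{$\ell$-crossing} is a set of $\ell$ pairwise crossing chords, and a set of chords is \defn{free} if it contains no $(k+1)$-crossing.
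A chord is \defn{relevant} if each of its sides contains at least $k$ points.
Only relevant chords appear in $(k+1)$-crossings.

Let $T$ be a set of chords with finitely many chords at each point.
An \defn{angle} of~$T$ at~$v$ is a pair of consecutive chords $vu, vw$ of~$T$.
It \defn{contains} the points $x$ on the side of $uw$ that avoids~$v$, and the corresponding chords $vx$ \defn{bisect} it.
The angle is \defn{wide} if $vu$ and $vw$ have at least $k-1$ points on each side.

\begin{definition}[\cite{PS}]
A \defn{star} consists of cyclically ordered vertices $r_0, \dots, r_{2k}$ and of the edges $r_i r_{i+k}$, with indices modulo $2k+1$.
A \defn{bisector} of a star is a chord bisecting one of its angles.
\end{definition}

Thus an edge has $k$ vertices on one side and $k-1$ on the other, while a bisector has $k$ vertices on each side.
The following facts are stated in~\cite{PS} for polygons.
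They hold in any cyclically ordered set, since a counterexample would involve finitely many chords.

\begin{proposition}[{\cite[Sect.~3]{PS}}]
\label{prop:PS}
Let $R$ and $S$ be distinct stars contained in a free set~$T$.
\begin{enumerate}[(i)]
\item The angles of~$R$ are wide angles of~$T$, and are not angles of~$S$. Any bisector of~$R$ forms a $(k+1)$-crossing with $k$ edges of~$R$.
\item One side of any chord of~$T$ contains more vertices of~$R$ than the other. We say that $R$ \defn{lies on} this side. If $R$ lies on the side of a given angle of~$S$ for both chords of this angle, then a bisector of~$R$ bisects this angle.
\item The stars have a unique common bisector $rs$, with $r$ a vertex of~$R$ and $s$ a vertex of~$S$. Going from $r$ to~$s$ along either side of $rs$, one meets the $i$th vertex of~$R$ no later than the $i$th vertex of~$S$.
\item If $R$ and $S$ share an edge~$e$, then $e$ crosses $rs$, and replacing $e$ by $rs$ in~$T$ gives a free set. In this set, $rs$ and the remaining edges of $R$ and~$S$ form two stars sharing $rs$.
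\end{enumerate}
\end{proposition}

\begin{lemma}
\label{lem:separation}
With these notations, if $R$ lies on the side~$J$ of a chord of~$T$ and $S$ lies on the other side, then $r \in J$.
\end{lemma}

\begin{proof}
Give weight~$1$ to the points of~$J$, weight~$1/2$ to the ends of the chord, and weight~$0$ to the other points.
The total weights of the vertices satisfy $\nu(R) > k+1/2 > \nu(S)$.
Suppose that $r \notin J$.
If $s \notin J$, then $J$ is contained in a side of $rs$, so that $\nu(R) \le k+1/2$.
If $s \in J$, the weight increases weakly from $r$ to~$s$ on both sides of $rs$, so that $\nu(S) \ge \nu(R)$ by Proposition~\ref{prop:PS}\,(iii).
Both conclusions are absurd.
\end{proof}

We need two more results on polygons.

\begin{theorem}
\label{thm:polygon}
Consider a finite cyclically ordered set with at least $2k+1$ points.
\begin{enumerate}[(i)]
\item {\rm\cite[Thm.~4.1]{PS}} Each wide angle of a maximal free set belongs to a star of this set.
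\item {\rm\cite{Stu}} The free sets of relevant chords form a vertex-decomposable simplicial sphere. In particular, any two maximal free sets are joined by flips which keep their common chords.
\end{enumerate}
\end{theorem}

Assertion~(ii) was first obtained by J.~Jonsson in an unpublished manuscript.

\section{Multitriangulations of surfaces}
\label{sec:surfaces}

An \defn{arc} of~$\Sigma$ is a $\Gamma$-orbit of chords of~$V$, and its elements are its \defn{lifts}.
An arc is \defn{relevant} if its lifts are, and \defn{simple} if no two of its lifts cross.

\begin{definition}[\cite{Lep}]
\label{def:multi}
A \defn{$k$-triangulation} of~$\Sigma$ is a union of finitely many arcs which is maximal among all free sets of chords of~$V$.
The \defn{flip graph}~$\cG_k(\Sigma)$ has the $k$-triangulations as vertices, two of them being adjacent when one is obtained from the other by replacing a single arc.
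\end{definition}

\begin{example}
When $\Sigma$ is a disk, these are the $k$-triangulations of a polygon.
When $k=1$, they are the ordinary triangulations of~$\Sigma$.
\end{example}

The disk is covered by Theorem~\ref{thm:polygon}, so we assume until the end of Part~\ref{part:combing} that $\Sigma$ is not a disk.
Arcs are represented by compact paths.
Hence only finitely many chords of a $k$-triangulation have a given end or cross a given chord.

\begin{definition}
A free set~$T$ of chords of~$V$, not necessarily invariant, is \defn{complete} if it contains all non-relevant chords, has finitely many chords at each point, and each of its wide angles belongs to a star of~$T$.
\end{definition}

\begin{remark}
\label{rem:complete}
The following properties follow from the definition and Proposition~\ref{prop:PS}.
\begin{enumerate}[(i)]
\item A chord outside a complete set bisects a wide angle at each end, so it is the common bisector of two stars. Complete sets are therefore maximal free sets.
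\item If a chord of a complete set has at least $k$ points on its side~$J$ and at least $k-1$ on the other, then it is an edge of a unique star lying on~$J$. A relevant chord thus has two stars. \defn{Flipping} this chord, that is, replacing it by their common bisector, gives a complete set in which all other stars are unchanged.
\item Completeness is local. If, for each finite $W \subset V$, a set of chords has the same chords at the points of~$W$ as some complete set, then it is complete.
\end{enumerate}
\end{remark}

\begin{proposition}
\label{prop:stars}
Let $T$ be a $k$-triangulation and $W_0 \subset V$ be finite.
There is a finite set $W \supseteq W_0$ and a maximal free set~$T_W$ of chords of~$W$ which contains all chords of~$T$ with ends in~$W$, and has the same chords as~$T$ at the points of~$W_0$.
Consequently, $T$ is complete.
\end{proposition}

\begin{proof}
Fix $v \in V$ and order $V \ssm \{v\}$ linearly, starting after~$v$.
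Write a $k$-crossing avoiding~$v$ as $K = \{x_1y_1, \dots, x_ky_k\}$ with $x_1 < \dots < x_k < y_1 < \dots < y_k$, and call $(x_k,y_1)$ its \defn{core}.
The chord $vs$ crosses all of~$K$ if and only if $s$ is in the core.

Let $K, K' \subseteq T$ satisfy $\max(x_k,x'_k) < \min(y_1,y'_1)$.
If $x_j < x'_j$ and $y_j < y'_j$, then $x_1y_1, \dots, x_jy_j$, $x'_jy'_j, \dots, x'_ky'_k$ is a $(k+1)$-crossing.
By symmetry, one of the intervals $[x_j,y_j]$ and $[x'_j,y'_j]$ contains the other.
Keeping the larger one for each~$j$, we obtain a $k$-crossing of~$T$ whose core is the union of the two cores.

Now consider an angle $vu, vw$ of~$T$, with $u < w$, which contains a point~$s$.
By maximality of~$T$, some $k$-crossings of~$T$ have $s$ in their core, and there are finitely many of them.
Choose one with maximal core.
If $x_k > u$, then $vx_k \notin T$, so $x_k$ lies in the core of another $k$-crossing, and the previous paragraph enlarges the core.
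Hence $x_k \le u$, and similarly $y_1 \ge w$.
A single $k$-crossing of~$T$ therefore crosses all bisectors of the angle.

Let $W$ consist of~$W_0$, of its neighbors in~$T$, and of the ends of these $k$-crossings for all angles at the points of~$W_0$.
Any maximal free set~$T_W$ extending the restriction of~$T$ to~$W$ is as required.
Finally, take for~$W_0$ the points at distance at most $2k+1$ from~$v$ in the graph~$T$.
A wide angle of~$T$ at~$v$ is wide in~$W$, since $W$ contains $v-k, \dots, v+k$.
By Theorem~\ref{thm:polygon}\,(i), it belongs to a star of~$T_W$, and all edges of this star are in~$T$.
\end{proof}

\section{Flips}
\label{sec:flips}

Let $e$ be a relevant chord of a $k$-triangulation~$T$.
The group~$\Gamma$ acts freely on chords and on stars, being torsion-free and acting freely on~$V$.
We say that $e$ is \defn{ordinary} if its two stars are in distinct orbits, and \defn{self-adjacent} otherwise.
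Join two stars when they share a lift of~$e$, and call \defn{chains} the connected components with more than one star.

If $e$ is ordinary, each chain consists of the two stars of a lift of~$e$, and we let $f$ be the common bisector of the two stars of~$e$.
If $e$ is self-adjacent, its stars are $X$ and $\gamma^{-1}X$ for some $\gamma \ne 1$.
The lifts of~$e$ in~$X$ are then $e$ and $\gamma e$, and the chain of~$X$ is $(\gamma^n X)_{n \in \Z}$.
The next two lemmas define~$f$ in this case.

\begin{lemma}
\label{lem:normalForm}
If $e$ is self-adjacent, its ends lie in the same interval~$I$ between the fixed points of~$\gamma$.
After possibly replacing $(X,\gamma)$ by $(\gamma^{-1}X,\gamma^{-1})$, order~$I$ so that $x < \gamma x$.
Then the vertices of~$X$ can be labeled $r_0, \dots, r_{2k}$, in the direction given by~$I$, so that
\[
e = r_0 r_{k+1}, \qquad \gamma r_0 = r_m, \qquad \gamma r_{k+1} = r_{k+m}
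\]
for some $2 \le m \le k$, and $r_0 < \dots < r_{k+m}$ in~$I$.
\end{lemma}

\begin{proof}
Let $J$ be the side of~$e$ on which $\gamma^{-1}X$ lies.
Then $X$ has $k-1$ vertices in~$J$ and $k$ vertices in~$\gamma J$.
If $e$ separated the fixed points, one of the intervals $J$ and~$\gamma J$ would contain the other together with its two ends.
These ends are vertices of~$X$, so the two numbers would differ by at least~$2$.
Hence $I$ exists.
We choose~$X$ to be the star lying on the side of~$e$ contained in~$I$.
It then has $k$ vertices between the ends of~$e$ in~$I$, and $k-1$ between those of~$\gamma e$, which gives the labeling.
The inequality $\gamma r_{k+1} > r_{k+1}$ gives $m \ge 2$.
\end{proof}

The order on~$I$ may be opposite to the cyclic order of~$V$.
The \defn{inside} of a chord with ends in~$I$ is its side contained in~$I$, and a star lying on this side is \defn{under} the chord.
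We let $A$ be the path of edges of~$X$
\[
e = r_0r_{k+1},\quad r_1r_{k+1},\quad r_1r_{k+2},\quad \dots,\quad r_{m-1}r_{k+m},\quad r_mr_{k+m} = \gamma e .
\]
The \defn{angles of~$A$} are those formed by consecutive edges in this list.
Note that the insides of two consecutive edges are nested.

\begin{lemma}
\label{lem:f}
There is a unique $n \ne 0$ such that the common bisector of $X$ and $\gamma^n X$ bisects an angle of~$\gamma^n A$, and this integer is negative.
We write $n = -d$ and denote this bisector by~$f$.
\end{lemma}

\begin{proof}
Let $n \ne 0$.
The common bisector bisects a given angle of $\gamma^n A$ if and only if $X$ is under exactly one of its two edges.
One implication is Proposition~\ref{prop:PS}\,(ii).
For the other, the bisector has $k$ vertices of~$X$ on each side and one at its end in the angle, so $X$ lies on the side of the angle for both edges.
Let $N$ be the set of integers~$n$ such that $X$ is under $\gamma^n e$.
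Since the common bisector is unique, it bisects an angle of $\gamma^n A$ if and only if exactly one of $n$ and $n+1$ is in~$N$.

The set~$N$ is finite, contains~$0$ and does not contain~$1$.
It thus suffices to show that $N$ is an interval.
Otherwise, there are $n_1 < n_2 < n_3$ with $n_1, n_3 \in N \ssm (N+1)$ and $n_2 \in (N+1) \ssm N$.
Observe that $\gamma X$ is under $\gamma^n e$ if and only if $n \in N+1$.
Let $r$ be the end in~$X$ of the common bisector of $X$ and~$\gamma X$.
By Lemma~\ref{lem:separation}, the point~$r$ is inside $\gamma^{n_1}e$ and $\gamma^{n_3}e$, but not inside $\gamma^{n_2}e$.
This is impossible, as both ends of $\gamma^n e$ increase with~$n$.
\end{proof}

\begin{theorem}
\label{thm:flip}
For any relevant chord~$e$ of a $k$-triangulation~$T$, exactly two $k$-triangulations contain $T \ssm \Gamma e$, namely $T$ and $T' = (T \ssm \Gamma e) \cup \Gamma f$.
\end{theorem}

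\begin{proof}
\textbf{Existence.}
We check that $T'$ is complete using Remark~\ref{rem:complete}\,(iii).
Distinct chains have no star in common, so flips in distinct chains do not interact.
If $e$ is ordinary, we can therefore replace any finite set of lifts of~$e$ by the corresponding lifts of~$f$, and we are done.

Assume that $e$ is self-adjacent, and write $e_n, f_n, X_n, A_n$ for the images of $e, f, X, A$ under~$\gamma^n$.
The chord~$e_n$ is shared by $X_{n-1}$ and~$X_n$.
Flip the single chords $e_1, e_2, \dots$ in this order, and let $g_n$ be the chord replacing~$e_n$.
The flips before the $n$th only affect the angles of $X_0, \dots, X_{n-1}$.
Hence $g_n$ is the common bisector of~$X_n$ and of some~$X_j$ with $0 \le j < n$.
By Lemma~\ref{lem:f}, it bisects no angle of any~$A_i$, except possibly one of~$A_{n-d}$.

We claim that $g_n = f_n$ for $n \ge d$.
Just before the $n$th flip, no angle of $A_{n-d}, \dots, A_{n-1}$ has been bisected, and $e_{n-d+1}, \dots, e_{n-1}$ have been removed.
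Removing~$e_i$ merges the last angle of~$A_{i-1}$ with the first angle of~$A_i$.
The star of~$e_n$ other than~$X_n$ therefore runs through all the angles of $A_{n-1}, \dots, A_{n-d}$.
Thus $f_n$ bisects both stars of~$e_n$, which proves the claim.

Now perform these flips from $e_{-M}$ to~$e_M$, and do the same in finitely many chains.
In each chain, the first $d-1$ new chords avoid any given finite set of points when $M$ is large.
We obtain in this way a complete set with the same chords as~$T'$ at any prescribed finite set of points.

\medskip\noindent
\textbf{Uniqueness.}
Let $T'' \ne T$ be a $k$-triangulation containing $T \ssm \Gamma e$.
By maximality of~$T$, it contains no lift of~$e$.
A chord $g \in T'' \ssm T$ is the common bisector of two stars $R, S$ of~$T$.
We claim that they belong to the same chain.

Let $E$ be the finite set of lifts of~$e$ crossing~$g$, so that $(T \ssm E) \cup \{g\}$ is free.
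Apply Proposition~\ref{prop:stars} with $W_0$ containing the vertices of $R$, of~$S$, and of all stars with an edge in~$E$.
Let $F$ consist of the chords of $T \ssm E$ with ends in~$W$ and of the non-relevant chords of~$W$.
For a maximal free set $U \supseteq F$ of chords of~$W$, say that a star of~$U$ \defn{visits} the angles of~$F$ in which its own angles are contained.
Consider the equivalence relation on wide angles of~$F$ generated by being visited by a common star.
The two stars of a chord of $U \ssm F$ both visit the angles of~$F$ at the ends of this chord.
These two angles are therefore equivalent, and flipping the chord does not change the relation.
By Theorem~\ref{thm:polygon}\,(ii), the relation does not depend on~$U$.
Comparing a set~$U$ containing~$g$ with $U = T_W$, we see that $R$ and~$S$ are joined by a sequence of stars of~$T_W$, consecutive ones sharing a chord outside~$F$.
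By the choice of~$W_0$, starting from~$R$ we only meet stars of~$T$ and chords of~$E$ in such a sequence.
This proves the claim.

If $e$ is ordinary, the claim gives $g \in \Gamma f$.
Assume that $e$ is self-adjacent.
If no chord of~$T''$ bisected an angle of~$A$, then the paths~$A_n$, with the chords~$e_n$ removed, would form an infinite path following wide angles of~$T''$.
This path would be contained in one star, which is absurd.
So some $g \in T''$ bisects an angle of~$A$, and $g \in \Gamma f$ by the claim and Lemma~\ref{lem:f}.
In both cases $T'' \supseteq T'$, hence $T'' = T'$.
\end{proof}

\part{Combing}
\label{part:combing}

In this part, some boundary component of~$\Sigma$ carries at least $2k$ marked points.
Our goal is to create the following configuration by flips.

\begin{definition}
The \defn{barrier} of a simple non-separating arc with lift $uv$ is the union of the $k$ arcs with lifts $(u+i)(v+i)$ for $0 \le i < k$.
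\end{definition}

\begin{proposition}
\label{prop:combing}
Every $k$-triangulation of~$\Sigma$ is joined by flips to a $k$-triangulation containing the barrier of a simple non-separating arc.
\end{proposition}

We introduce slits and the flips attached to them (\ref{sec:slits}), and study the crossings that these flips create (\ref{sec:progress}).
We then combine two slits to prove the proposition (\ref{sec:alternate}).

\section{Slits and cuts}
\label{sec:slits}

Choose distinct consecutive marked points $p'_1, \dots, p'_k, p_1, \dots, p_k$ on a boundary component of~$\Sigma$.
Choose an unmarked point~$q$ on another boundary component if there is one, and otherwise between~$p'_1$ and the marked point preceding it.
Since $\Sigma$ is not a disk, there is an embedded non-separating path~$\alpha$ from $p_1$ to~$q$.
Let $\alpha'$ be a disjoint path running parallel to~$\alpha$, from $p'_k$ to a point next to~$q$.
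Let $H$ be the union of~$\alpha$ with the boundary segment $[p_1,p_k]$, and $H'$ be the union of~$\alpha'$ with $[p'_1,p'_k]$.

\begin{definition}
A \defn{slit} is a lift of $H$ or~$H'$ to the universal cover.
A slit~$\rho$ has a \defn{window}~$P_\rho$, formed by its $k$ marked points, and a \defn{tip}~$q_\rho$ on another boundary line.
Its \defn{left side}~$\rho^-$ and its \defn{right side}~$\rho^+$ are the sets of marked points in $(P_\rho,q_\rho)$ and in $(q_\rho,P_\rho)$.
We order $V \ssm P_\rho$ linearly, starting after~$P_\rho$.
\end{definition}

Distinct slits are disjoint, so each lies on one side of the other.
If $\rho$ lies on a given side of~$\sigma$, then exactly one side of~$\rho$ is contained in that side.
We say that $\rho$ is \defn{nested} in~$\sigma$ if $\rho \ne \sigma$ and $\rho^- \subseteq \sigma^-$.
In this case, $P_\rho \subseteq \sigma^-$ and $\sigma^+ \subseteq \rho^+$.

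\begin{definition}
A chord $ab$ \defn{crosses} the slit~$\rho$ if $a \in \rho^-$ and $b \in \rho^+$, and $a$ is then its \defn{left end}.
We order these chords lexicographically: $ab$ \defn{precedes} $a'b'$ if $a < a'$, or if $a = a'$ and $b > b'$.
The chords of a $k$-triangulation~$T$ crossing~$\rho$ form a finite non-empty set, whose smallest element is the \defn{first chord} of~$T$ at~$\rho$.
When this chord is relevant, the flip of its arc is the \defn{cut} of~$T$ at~$\rho$.
\end{definition}

In the next two lemmas, $e = ab$ is the first chord of~$T$ at~$\rho$, and we write $P_\rho = P = \{p_1, \dots, p_k\}$ and $q_\rho = q$.

\begin{lemma}
\label{lem:front}
The chord~$e$ is an edge of a star~$R$ with vertices $p_1, \dots, p_k$ and $a = c_0 < c_1 < \dots < c_k = b$.
If $e$ is not relevant, then $b = a+k$ and $T$ contains the chords $p_i(a+i)$ for $1 \le i \le k$.
\end{lemma}

\begin{proof}
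The side $(a,b)$ contains at least $k-1$ points, since otherwise the chord $a(a+k)$ would precede~$e$.
The side $(b,a)$ contains~$P$.
Hence $e$ belongs to a star with $k$ vertices $x_1, \dots, x_k$ in $(b,a)$, and its other edges are the chords $x_ic_{i-1}$ and $x_ic_i$.
Neither $ax_1$ nor $x_kb$ precedes~$e$, so $x_1 \notin (b,p_1)$ and $x_k \notin (p_k,a)$.
Thus $x_i = p_i$ for all~$i$.
If $e$ is not relevant, then $(a,b)$ has exactly $k-1$ points and $c_i = a+i$.
\end{proof}

\begin{lemma}
\label{lem:cut}
Assume that $e$ is relevant.
The arc created by the cut has a lift $ps$, with $p \in P$ and $s \notin P$, such that:
\begin{enumerate}[(i)]
\item $T$ contains chords $us$ and $u's$ with $u \in (p,q)$ and $u' \in (q,p)$,
\item if $s \in \rho^+$, then $u \in P \cup \{a\}$,
\item no lift of $ps$ bisects the angle of~$R$ at~$a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The angles of~$R$ at $c_1, \dots, c_{k-1}$ contain no point, since the points of~$P$ are consecutive.
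Note also that for~(ii) it suffices to show that $u \in (p,a]$, since $us$ cannot precede~$e$.

Assume first that $e$ is ordinary, and let $S$ be its other star.
The common bisector of $R$ and~$S$ crosses~$e$, so it is $ps$ with $p \in P$ and $s \in (a,b)$.
As $S$ has $k$ vertices in $(a,b)$, the two neighbors of~$s$ in~$S$ are in $[b,a]$.
They surround~$p$, which gives $u \in (p,a]$ and $u' \in [b,p)$.
The lifts of $ps$ only bisect translates of the angle of~$R$ at~$p$ and of the angle of~$S$ at~$s$.
This gives~(iii), because $S$ is not a translate of~$R$.

Assume now that $e$ is self-adjacent, and use the notations and the order on~$I$ of Lemmas~\ref{lem:normalForm} and~\ref{lem:f}.
A window lies on a boundary line, so it is contained in~$I$ as soon as it meets~$I$.
As $\rho$ is disjoint from $\gamma\rho$ and $\gamma^{-1}\rho$,
\begin{equation}
\label{eq:disjoint}
\text{neither } P < \gamma P < q \text{ nor } q < \gamma^{-1}P < P \text{ holds in } I .
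\end{equation}
If $R = \gamma^{-1}X$, then $q$ is inside~$e$, and the vertex $\gamma^{-1}r_0$ of~$R$ belongs to~$P$.
Thus $r_0 \in \gamma P$, contradicting~\eqref{eq:disjoint}.
Therefore $R = X$, so that
\[
P = \{r_1, \dots, r_k\}, \qquad \{a,b\} = \{r_0, r_{k+1}\}, \qquad r_0 = \gamma^{-1}r_m \in \gamma^{-1}P .
\]

Write $f = ps$, where $f$ bisects an angle of~$R$ at~$p$ and an angle of $\gamma^{-d}A$ at~$s$.
By our first remark, $p \in \{r_0, \dots, r_{k+1}\}$.
The angles of $\gamma^{-d}A$ at the points $\gamma^{-d}r_{k+t}$ only contain points smaller than $\gamma^{-d}r_m \le r_0$.
Hence $s = \gamma^{-d}r_t$ with $1 \le t < m$, and $s < r_0$.
The angles of~$R$ at $r_0$ and~$r_{k+1}$ only contain points inside~$e$, so $p \in P$.
The lifts of~$f$ thus only bisect translates of the angles of~$R$ at $p$ and~$r_t$, which proves~(iii).

The angle at~$s$ is formed by the chords $sw$ and $sw'$, where $w = \gamma^{-d}r_{k+t}$ and $w' = \gamma^{-d}r_{k+t+1}$ satisfy
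\[
s < w < p < w' \le r_{k+1}.
\]
The tip~$q$ is not inside~$e$, and by~\eqref{eq:disjoint} it is not between $s$ and~$r_0$.
So (i) holds with $\{u,u'\} = \{w,w'\}$, and $s$ is on the same side of~$\rho$ as~$r_0$.
If $s \in \rho^+$, then $r_0 = b$ and $u = w' \in (p,a]$.
\end{proof}

\section{Crossings created by a cut}
\label{sec:progress}

We first show that cuts can only create finitely many arcs.

\begin{lemma}
\label{lem:finite}
Let $T_0$ be a $k$-triangulation and $\sigma$ be a slit.
Only finitely many chords crossing~$\sigma$ appear in the $k$-triangulations obtained from~$T_0$ by sequences of cuts at arbitrary slits.
\end{lemma}

\begin{proof}
Say that a chord \defn{meets} a slit if it crosses it or has an end in its window.
For $z \in T_0$, let $V(z)$ be the union of the ends of~$z$ and of the windows of the finitely many slits that $z$ meets.
Call \defn{piece} a chord with both ends in some $V(z)$.
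The pieces form finitely many arcs, so it suffices to show that a cut creates a piece when all existing chords are pieces.

Let a piece $xy$, with $x,y \in V(z)$, meet a slit~$\rho$.
Then $z$ meets~$\rho$.
Indeed, if $z$ were contained in one side of~$\rho$, all slits that $z$ meets would lie on this side, and so would $V(z)$.
It follows that $P_\rho \subseteq V(z)$.
In Lemma~\ref{lem:cut}, one of the chords $us$ and $u's$ meets~$\rho$, so $ps$ is a piece.
\end{proof}

We denote by $\Lambda_\sigma(T)$ the set of left ends of the chords of~$T$ crossing~$\sigma$.

\begin{lemma}
\label{lem:leftEnds}
Let $\rho$ and $\sigma$ be slits, possibly equal.
Let $T'$ be obtained from~$T$ by the cut at~$\rho$, and let $a$ be the left end of the first chord of~$T$ at~$\rho$.
Any $x \in \Lambda_\sigma(T') \ssm \Lambda_\sigma(T)$ belongs to $\delta P_\rho$ for some $\delta \in \Gamma$.
Moreover:
\begin{enumerate}[(i)]
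\item if $\delta\rho$ is not nested in~$\sigma$, then $\Lambda_\sigma(T)$ contains a point smaller than~$x$,
\item if $\delta\rho$ is nested in~$\sigma$, then $\Lambda_\sigma(T)$ meets $\delta P_\rho \cup \{\delta a\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
With the notations of Lemma~\ref{lem:cut}, the point~$x$ is the left end of a chord $\delta(ps)$ crossing~$\sigma$.
The slit $\delta\rho$ lies on the side of~$\sigma$ containing~$\delta p$.
This side contains $\delta P_\rho$ and one side of $\delta\rho$, hence $\delta u$ or~$\delta u'$.
So one of the chords $\delta(us)$ and $\delta(u's)$ of~$T$ crosses~$\sigma$.
Since $x \notin \Lambda_\sigma(T)$, we get $x \ne \delta s$.
Thus $x = \delta p$ and $\delta s \in \sigma^+$.

If $\delta\rho$ is not nested in~$\sigma$, then $\delta\rho^+ \subseteq \sigma^-$, and $\delta u'$ is a point of $\Lambda_\sigma(T)$ smaller than~$x$.
If $\delta\rho$ is nested in~$\sigma$, then $\delta u \in \Lambda_\sigma(T)$ and $\delta s \in \sigma^+ \subseteq \delta\rho^+$.
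We conclude by Lemma~\ref{lem:cut}\,(ii).
\end{proof}

\begin{lemma}
\label{lem:advance}
Assume that the first chord $ab$ of~$T$ at~$\rho$ is relevant, and that $a$ is not in the window of a translate of~$\rho$ nested in~$\rho$.
Then $ab$ strictly precedes the first chord at~$\rho$ after the cut.
\end{lemma}

\begin{proof}
Suppose that the cut creates a left end $x < a$.
By Lemma~\ref{lem:leftEnds}, we have $x \in \delta P_\rho$ with $\delta\rho$ nested in~$\rho$, and $\Lambda_\rho(T)$ meets $\delta P_\rho \cup \{\delta a\}$.
Since $a \notin \delta P_\rho$, the whole window $\delta P_\rho$ is smaller than~$a$.
Hence $\delta a \in \Lambda_\rho(T)$, and $\delta P_\rho < a \le \delta a$.
It follows that $a \in \delta\rho^-$, while $b \in \rho^+ \subseteq \delta\rho^+$.
So the chord $\delta^{-1}(ab)$ of~$T$ crosses~$\rho$, with left end $\delta^{-1}a \le a$.
By minimality, $\delta^{-1}a = a$, which is impossible as $\delta \ne 1$.

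A new chord $ab'$ with $b' > b$ would bisect the angle of~$R$ at~$a$, contradicting Lemma~\ref{lem:cut}\,(iii).
Finally, $ab$ itself has been removed.
\end{proof}

\section{Alternating between two slits}
\label{sec:alternate}

Fix adjacent lifts $\sigma$ of~$H$ and $\sigma'$ of~$H'$, with windows $P$ and~$P'$.
Thus $P'$ immediately precedes~$P$ and $(\sigma')^- = P \cup \sigma^-$.
The translates of $P' \cup P$ are pairwise disjoint intervals of~$V$.
We now treat the case left open by Lemma~\ref{lem:advance}.

\begin{lemma}
\label{lem:alternate}
Assume that the first chord of~$T$ at~$\sigma$ has its left end in~$\gamma P$, where $\gamma\sigma$ is nested in~$\sigma$.
Then a sequence of cuts at $\sigma$ and~$\sigma'$ leads to a $k$-triangulation whose first chord at~$\sigma$ either is not relevant, or has its left end after~$\gamma P$.
\end{lemma}

\begin{proof}
For all $n \ge 1$, the slits $\gamma^n\sigma$ and $\gamma^n\sigma'$ are nested in~$\sigma$.
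Set
\[
W_{2n-1} = \gamma^n P' \qquad\text{and}\qquad W_{2n} = \gamma^n P .
\]
Write $\Lambda$ for the set $\Lambda_\sigma$ of the current $k$-triangulation.
Let $h$ be the largest index such that $W_h$ meets~$\Lambda$, with $h = 0$ if there is none.
We alternate two phases.
We will see that they never increase~$h$, and that they preserve the following property, which holds initially:
\begin{equation}
\label{eq:invariant}
\text{no point of } \Lambda \text{ comes before } W_1 .
\end{equation}

\medskip\noindent
\textbf{Phase 1.}
Cut at~$\sigma'$ as long as the first chord at~$\sigma'$ has its left end in~$P$.
Such a chord is relevant, as it has $P'$ on one side and infinitely many points on the other.
Since $P$ is disjoint from all translates of~$P'$, Lemmas~\ref{lem:advance} and~\ref{lem:finite} show that the phase terminates.

By Lemma~\ref{lem:leftEnds}, a point added to~$\Lambda$ by one of these cuts lies in some $\delta P'$, and either it comes after a former point of~$\Lambda$, or a former point of~$\Lambda$ lies in $\delta(P' \cup P)$.
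The latter interval is equal to $W_1 \cup W_2$ or disjoint from it, so \eqref{eq:invariant} is preserved.
If the new point is in $W_{2n-1}$, then $\delta = \gamma^n$ and Lemma~\ref{lem:leftEnds}\,(ii) shows that $\Lambda$ already met $W_{2n-1} \cup W_{2n}$.
So $h$ does not increase.

At the end of the phase, no chord joins $P$ to $(\sigma')^+$.
Since $\sigma^+ \subseteq \gamma^n(\sigma')^+$, no chord joins $W_{2n}$ to~$\sigma^+$.
Thus $h$ is odd or zero.

\medskip\noindent
\textbf{Phase 2.}
Cut at~$\sigma$ as long as the first chord at~$\sigma$ has its left end~$a$ in $W_1 = \gamma P'$.
If this chord is not relevant, we stop and the lemma is proved.
Since $\gamma P'$ is disjoint from all translates of~$P$, Lemmas~\ref{lem:advance} and~\ref{lem:finite} show that the phase terminates and preserves~\eqref{eq:invariant}.

The points added to~$\Lambda$ now lie in translates of~$P$.
If one lies in $W_{2n}$, then $\Lambda$ already met $\gamma^n P \cup \{\gamma^n a\} \subseteq W_{2n} \cup W_{2n+1}$ by Lemma~\ref{lem:leftEnds}\,(ii).
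Again, $h$ does not increase.

At the end of the phase, no chord joins $W_1$ to~$\sigma^+$.
Since $\sigma^+ \subseteq \gamma^n\sigma^+$, no chord joins $W_{2n+1} = \gamma^n W_1$ to~$\sigma^+$.
Thus $h$ is even.

\medskip
After finitely many phases we therefore reach $h = 0$.
By~\eqref{eq:invariant}, all points of~$\Lambda$ then come after $W_2 = \gamma P$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:combing}]
As long as the first chord at~$\sigma$ is relevant, Lemma~\ref{lem:advance} or Lemma~\ref{lem:alternate} replaces it by a strictly later chord or by a non-relevant chord.
By Lemma~\ref{lem:finite}, we reach a $k$-triangulation whose first chord $ab$ at~$\sigma$ is not relevant.
By Lemma~\ref{lem:front}, it contains the chords $p_i(a+i)$ for $1 \le i \le k$, and the tip of~$\sigma$ lies between $a$ and $a+k$.

The arc with lift $p_1(a+1)$ is obtained from~$\alpha$ by sliding its end~$q$ along the boundary, either to the next marked point or to one of the $k-1$ preceding ones.
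By our choice of~$q$, this end does not meet~$p_1$ on the way.
The arc is therefore simple and non-separating, and we have obtained its barrier.
\end{proof}

\part{Connectedness of the flip graph}
\label{part:connected}

We show that fixing a barrier amounts to cutting the surface (\ref{sec:cutting}), and deduce the main theorem (\ref{sec:induction}).

\section{Cutting along barriers}
\label{sec:cutting}

Let $\cA$ be a set of pairwise non-crossing, simple, non-separating arcs of a marked surface~$\Sigma$.
Push their ends slightly backwards along the boundary, so that they become disjoint embedded paths with unmarked ends.

\begin{definition}
The \defn{cut surface}~$\Sigma_\cA$ is obtained by cutting~$\Sigma$ along these paths, and placing $k$ new marked points on each of the two copies of each path.
A $k$-triangulation of~$\Sigma_\cA$ is a choice of a $k$-triangulation of each connected component.
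\end{definition}

\begin{example}
Cutting an annulus with $n$ marked points along an arc joining its two boundary components gives a polygon with $n+2k$ vertices.
\end{example}

\begin{proposition}
\label{prop:cutting}
The $k$-triangulations of~$\Sigma$ containing the barriers of all arcs of~$\cA$ induce a subgraph of $\cG_k(\Sigma)$ isomorphic to $\cG_k(\Sigma_\cA)$.
\end{proposition}

\begin{proof}
The lifts of the paths cut the universal cover into regions.
Let $\tree$ be the dual tree.
For a region~$\Omega$, let $V_\Omega$ be the set of points $v \in V$ such that the boundary segment $(v-k,v]$ meets~$\Omega$.
It consists of the marked points of~$\Omega$ and, for each lift bounding~$\Omega$, of the first $k$ marked points beyond this lift.
With its cyclic order and the action of the stabilizer of~$\Omega$, it is the set of marked points of the universal cover of a component of~$\Sigma_\cA$.

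An edge of~$\tree$ corresponds to a lift whose ends lie on distinct boundary lines.
Let $P = \{p_1, \dots, p_k\}$ and $Q = \{q_1, \dots, q_k\}$ be the marked points following these two ends.
The chords $p_iq_i$ form a $k$-crossing, and the barriers are the union of these $k$-crossings.
We have $V_\Omega \subseteq [p_1,q_k]$ for all regions on one side of the edge, and $V_\Omega \subseteq [q_1,p_k]$ for all regions on the other side.
The regions~$\Omega$ with $v \in V_\Omega$ form a subtree~$\tree_v$.
It contains our edge if $v \in P \cup Q$, and otherwise lies on the same side as~$v$.

Call a chord \defn{allowed} if, for each edge of~$\tree$, it is contained in $[p_1,q_k]$ or in $[q_1,p_k]$.
The other chords form a $(k+1)$-crossing with some $p_1q_1, \dots, p_kq_k$.
A chord $z = uv$ is allowed if and only if no edge separates $\tree_u$ from~$\tree_v$, that is, if and only if the subtree $\tree_z = \tree_u \cap \tree_v$ is non-empty.
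In particular, the chords of the barriers are allowed.

\medskip\noindent
\textbf{(a) Any $(k+1)$-crossing of allowed chords is contained in some~$V_\Omega$.}
By the Helly property for subtrees, it suffices to show that $\tree_z \cap \tree_{z'} \ne \varnothing$ for any two of its chords.
Otherwise, for some edge of~$\tree$, the chord~$z$ lies in $[p_1,q_k]$, the chord~$z'$ lies in $[q_1,p_k]$, and each has an end outside $P \cup Q$.
Since they cross, the other end of~$z'$ is in $P \cup Q$, say in~$P$.
Any chord in $[p_1,q_k]$ which crosses~$z'$ then has an end in~$P$.
This applies to~$z$, so any chord in $[q_1,p_k]$ which crosses~$z$ also has an end in~$P$.
Our $k+1$ chords thus have distinct ends in~$P$, which is absurd.

\medskip\noindent
\textbf{(b) A chord is relevant in at most one~$V_\Omega$, and a chord of a barrier in none.}
Suppose that $\tree_z$ contains an edge, so that both ends of~$z$ are in $P \cup Q$.
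If both are in~$P$ or both are in~$Q$, then $z$ is relevant nowhere.
Otherwise $z = p_iq_j$.
If $i \le j$, the side $(q_j,p_i)$ contains at most $k-1$ points of $[p_1,q_k]$, so $z$ is relevant in no region on the first side of the edge.
Symmetrically, if $i \ge j$, it is relevant in no region on the second side.
Both assertions follow, since $\tree_z$ is connected.

\medskip
By~(a), a set of allowed chords is free if and only if, for each~$\Omega$, its chords that are relevant in~$V_\Omega$ form a free set.
By~(b), these conditions involve disjoint sets of chords, and none involves the barriers.
The maximal free sets containing the barriers are therefore in bijection with the families of maximal free sets of the~$V_\Omega$.
This bijection is equivariant and identifies the chords that are relevant in some~$V_\Omega$.
The remaining allowed chords form finitely many arcs and are always present.
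So the bijection restricts to $k$-triangulations and preserves adjacency.
\end{proof}

\begin{corollary}
\label{coro:existence}
For any ordinary triangulation~$\Delta$ of~$\Sigma$, there is a $k$-triangulation containing the barriers of all non-separating arcs of~$\Delta$.
\end{corollary}

\begin{proof}
The non-separating arcs correspond to the edges of the dual graph of~$\Delta$ which lie on a cycle.
Removing these edges leaves a forest.
The cut surface is thus a union of disks, and it has a $k$-triangulation.
\end{proof}

\section{Induction on the surface}
\label{sec:induction}

\begin{theorem}
\label{thm:main}
If some boundary component of a marked surface~$\Sigma$ carries at least $2k$ marked points, then $\cG_k(\Sigma)$ is connected.
\end{theorem}

\begin{proof}
We argue by induction on the rank of~$\Gamma$.
For a disk, the result is Theorem~\ref{thm:polygon}\,(ii), or is trivial if there are exactly $2k$ points.
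Assume that $\Sigma$ is not a disk.

Let $\alpha$ be a simple non-separating arc.
The cut surface $\Sigma_{\{\alpha\}}$ is connected, and its fundamental group has smaller rank.
It also satisfies the hypothesis.
To see this, consider a boundary component of~$\Sigma$ with $n \ge 2k$ marked points.
If it contains at most one end of~$\alpha$, its marked points remain on a single component.
If it contains both ends, it is split into two components which share $n+2k \ge 4k$ marked points.
By induction and Proposition~\ref{prop:cutting}, the $k$-triangulations containing the barrier of~$\alpha$ all lie in one connected component~$C(\alpha)$ of $\cG_k(\Sigma)$.
By Proposition~\ref{prop:combing}, every connected component is of this form.

It remains to see that $C(\alpha)$ does not depend on~$\alpha$.
By Corollary~\ref{coro:existence}, it is the same for all non-separating arcs of an ordinary triangulation~$\Delta$.
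The dual graph of~$\Delta$ has a cycle since $\Sigma$ is not a disk, and it has no loop since all marked points are on the boundary.
So $\Delta$ has at least two non-separating arcs, and shares one with each triangulation adjacent to it.
We conclude because every simple arc belongs to an ordinary triangulation, and any two ordinary triangulations are joined by flips~\cite{Hat}.
\end{proof}

\begin{corollary}
Under the same hypothesis, $\cG_k(\Sigma)$ is regular.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:flip}, the degree of a $k$-triangulation is its number of relevant arcs, and flips preserve this number.
\end{proof}

\begin{remark}
Definition~\ref{def:multi} requires maximality among all free sets of chords.
We make no claim about sets which are only assumed to be maximal among the $\Gamma$-invariant ones.
\end{remark}

The hypothesis on marked points enters through Part~\ref{part:combing}, where it makes the slits pairwise disjoint.
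Our argument does not apply when the windows overlap their translates.

\begin{question}
\label{qu:few}
Is $\cG_k(\Sigma)$ connected when every boundary component of~$\Sigma$ carries fewer than $2k$ marked points?
\end{question}

\end{document}
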